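\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{A Sharp Non-vanishing Property for the Signature of a Rough Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sets of degrees at which the signature of a non-tree-like weakly geometric $p$-rough path can be nonzero are exactly the additive semigroups with greatest common divisor $d\leqslant p$. We also find the size of the nonzero components. For every non-trivial group-like element $g$, the sequence $(k!\|g_{dk}\|)^{1/k}$ converges in $(0,\infty]$, and its limit is the least length of a path of degree $d$ Lie elements with signature $g$. This second result holds in finite dimensions, and in Banach spaces under a mild condition on the tensor norms. It does not assume that $g$ comes from a path, and it yields a characterization of the signatures of paths with finite length.
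\end{abstract}

\section{Introduction and main results}

Hambly and Lyons \cite{HL10} proved that a continuous path $w$ with finite length is determined, up to tree-like pieces, by its \textit{signature}
\[
g=(1,g_1,g_2,\cdots),\qquad g_n=\int_{0<t_1<\cdots<t_n<T}dw_{t_1}\otimes\cdots\otimes dw_{t_n}.
\]
Boedihardjo, Geng, Lyons and Yang \cite{BGLY16} extended this to weakly geometric rough paths in Banach spaces. In particular, each signature $g\neq1$ comes from an essentially unique \textit{tree-reduced} path, meaning one whose signature path $t\mapsto S_{0,t}$ is injective. Upper bounds on $g_n$ are classical. This article is about lower bounds.

Throughout, $V$ is a real Banach space, and $V^{\otimes n}$ is the completed tensor power for a fixed family of \textit{reasonable tensor algebra norms} \cite{CLN18}. Thus $\|\xi\otimes\eta\|=\|\xi\|\|\eta\|$ for tensors, $\|\phi\otimes\psi\|=\|\phi\|\|\psi\|$ for bounded functionals, and the permutation operators $P^\sigma$ are isometries. A tensor series $g$ with $g_0=1$ is \textit{group-like} if
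\begin{equation}\label{eq:shuffle}
g_m\otimes g_n=\sum_{\sigma\in\mathcal S(m,n)}P^\sigma(g_{m+n})\qquad\forall m,n\geqslant1,
\end{equation}
where $\mathcal S(m,n)$ is the set of $(m,n)$-shuffles. Signatures of weakly geometric rough paths are group-like. For $g\neq1$ we write $N(g)\triangleq\{n\geqslant1:g_n\neq0\}$, and we call $\gcd N(g)$ the \textit{period} of $g$.

Chang, Lyons and Ni \cite{CLN18} showed that $(n!\|g_n\|)^{1/n}$ converges along $N(g)$. For paths with finite length the following is now known.

\begin{thm}\label{thm:known}
Let $g$ be the signature of a continuous path in $V$ which has finite length and is not tree-like.

(i) {\rm (Boedihardjo--Geng \cite{BG19})} The period of $g$ is $1$, so $g_n\neq0$ for all large $n$.

(ii) {\rm (Medwed \cite{Med26})} $(n!\|g_n\|)^{1/n}$ converges to the length of the tree-reduced path with signature $g$.
\end{thm}

Part (ii) settled the length conjecture, after partial results in \cite{HL10,BG23}. As observed in \cite{BG19}, part (i) fails for rough paths: if $l$ is a Lie polynomial of degree $d$, then $\exp(tl)$ is a $d$-rough path with period $d$. Tail asymptotics for pure rough paths of this kind are studied in \cite{BGS20,LG26}. Our first result gives the correct form of (i) at every roughness.

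\begin{thm}[Non-vanishing theorem]\label{thm:nv}
Let $p\geqslant1$. Let $\mathbf X$ be a weakly geometric $p$-rough path over $V$ which is not tree-like, and let $d$ be the period of its signature $g$.

(i) We have $d\leqslant p$, and $g_n\neq0$ for all large multiples $n$ of $d$.

(ii) If $\mathbf X$ is tree-reduced, then its entire signature path vanishes in all degrees not divisible by $d$.

(iii) If $\dim V\geqslant3$, then a non-empty set $\Sigma\subseteq\mathbb Z_+$ equals $N(g)$ for some such $\mathbf X$ if and only if $\Sigma$ is closed under addition and $\gcd\Sigma\leqslant p$.
\end{thm}

So Theorem \ref{thm:known}(i) holds for all $p<2$ and for no larger $p$. Our second result says how large the nonzero components are, and needs no path at all. For it we assume:

\medskip
\noindent(H) \textit{For each $n$, the functionals $\theta_1\otimes\cdots\otimes\theta_n$ with $\theta_i\in V^*$ separate the points of $V^{\otimes n}$.}
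\medskip

\noindent This is automatic if $\dim V<\infty$. It also holds for injective and Hilbert--Schmidt norms, and for projective norms if $V$ has the approximation property. Let $\mathcal L_d\subseteq V^{\otimes d}$ be the closure of the homogeneous Lie polynomials of degree $d$. By the signature of a path $\gamma$ in $V^{\otimes d}$ we mean the series whose component of degree $dk$ is $\int_{t_1<\cdots<t_k}d\gamma_{t_1}\otimes\cdots\otimes d\gamma_{t_k}$, and whose other components vanish.

\begin{thm}[Limit theorem]\label{thm:limit}
Assume (H). Let $g\neq1$ be any group-like element, with period $d$. Then
\[
\Lambda(g)\triangleq\lim_{k\to\infty}\big(k!\,\|g_{dk}\|\big)^{1/k}
\]
exists in $(0,\infty]$. It is finite if and only if $g$ is the signature of a continuous path in $\mathcal L_d$ with finite length. In that case it is the least length of such a path.
\end{thm}

In particular $\|g_{dk}\|\geqslant c^k/k!$ for some $c>0$ and all large $k$, and the example $\exp(l)$ shows that this rate is optimal.

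The problem of identifying which tensor series are signatures goes back to \cite{HL10}. For paths with finite length we obtain a complete answer. Let $\alpha$ be the antipode, $\alpha(v_1\otimes\cdots\otimes v_n)=(-1)^nv_n\otimes\cdots\otimes v_1$. Group-like elements satisfy $\alpha(g)\otimes g=1$, and this weaker identity turns out to be enough.

\begin{cor}\label{cor:range}
Assume (H) and let $L>0$. A tensor series $g$ with $g_0=1$ is the signature of a continuous path in $V$ with length at most $L$ if and only if
\[
\alpha(g)\otimes g=1\qquad\text{and}\qquad\sup_n\ n!\,\|g_n\|/L^n<\infty.
\]
\end{cor}

\begin{rem}
The new content of Theorem \ref{thm:limit} is the existence and positivity of the limit for $d>1$, and the existence of the path, also for $d=1$. The identification of the constant rests on the finite dimensional case of Medwed's theorem. Hypothesis (H) is not needed in Theorems \ref{thm:known} and \ref{thm:nv}. We do not know whether it can be removed from Theorem \ref{thm:limit}.
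\end{rem}

\section{Proof of the Non-vanishing Theorem}

We follow the plan of \cite{BG19}. An algebraic step produces the period, and an analytic step exploits the invariance of $g$ under dilation by a $d$-th root of unity. The localizing one form below is also taken from \cite{BGLY16,BG19}. We replace polynomial convexity in several variables by a Cauchy transform in one variable, which works at any roughness.

\subsection{The algebraic ingredient}

By (\ref{eq:shuffle}), a group-like element $g\neq1$ satisfies
\begin{equation}\label{eq:super}
\|g_m\|\,\|g_n\|\leqslant\binom{m+n}{m}\|g_{m+n}\|.
\end{equation}
Hence, as in \cite{CLN18,BG19}, $N(g)$ is closed under addition, and so it contains all large multiples of the period. We shall often use Chow's theorem \cite[Theorem 7.28]{FV10}: in finite dimensions, every truncation of a real group-like element is the truncated signature of a piecewise linear path.

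\begin{proof}[Proof of sufficiency in Theorem \ref{thm:nv}(iii)]
Write $\Sigma=d\Sigma'$ with $\gcd\Sigma'=1$ and $d\leqslant p$. Choose $M$ larger than all elements of the finite set $\mathbb Z_+\setminus\Sigma'$ and all minimal generators of $\Sigma'$. Let $E$ be the space of degree $d$ Lie polynomials over a three dimensional subspace of $V$. Since $\dim E\geqslant2$, for each minimal generator $n$ there is a nonzero Lie element $l_n\in E^{\otimes n}$. Take a piecewise linear path in $E$ whose signature agrees with $\exp(\sum_nl_n)$ up to level $M$.

Viewed over $V$, its signature path consists of products of exponentials of Lie elements. It is the signature path of a weakly geometric $d$-rough path, hence of a $p$-rough path. The signature $g$ vanishes outside $\Sigma$, and $g_{dn}=l_n\neq0$ for each minimal generator $n$. As $N(g)$ is closed under addition, $N(g)=\Sigma$.
\end{proof}

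\subsection{The analytic ingredient}

Write $S_t=S_{0,t}$, and let $S_t^k$ be its component of degree $k$. We use three known facts about weakly geometric $p$-rough paths.

\medskip
\noindent(R1) \cite[Theorem 1.1, Lemma 4.6]{BGLY16} A path has signature $1$ if and only if it is tree-like. Any other path has the same signature as a tree-reduced $p$-rough path, which is unique up to reparametrization.

\medskip
\noindent(R2) (\cite[Lemmas 4.2, 4.3 and their proofs]{BGLY16}, \cite{BGLY15}) Let $\ell_i\in(V^{\otimes n_i})^*$ for $1\leqslant i\leqslant q$. Then $Y_t=(\ell_i(S_t^{n_i}))_i$ lifts to a weakly geometric $p$-rough path over $\R^q$. Its iterated integral over $[0,T]$ with indices $i_1,\dots,i_k$ is a linear function of $g_{n_{i_1}+\cdots+n_{i_k}}$.

\medskip
\noindent(R3) \cite[Chapter 10]{FV10} The rough integral $\int\omega(dY)$ is continuous in $\omega$ for the $C^K$-norm on a neighbourhood of the path, when $K>p$. If $\omega=dG$ near $Y([s,t])$, then the integral over $[s,t]$ is $G(Y_t)-G(Y_s)$.

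\begin{lem}\label{lem:inv}
Let $S$ be an injective signature path and let $\iota$ be an involution. If $\iota S$ is again the signature path of a weakly geometric rough path, and $\iota S_T=S_T$, then $\iota S=S$.
\end{lem}

\begin{proof}
By (R1), $\iota S_t=S_{\sigma(t)}$ for a homeomorphism $\sigma$ of $[0,T]$. It fixes $T$, so it is increasing. Since also $\sigma\circ\sigma=\mathrm{id}$, it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nv}]
We first prove (ii). Let $\mathbf X$ be tree-reduced.

\textit{The complex case.} We claim that $S^k\equiv0$ whenever $\lambda\triangleq e^{2\pi\ii k/d}$ is not real. Suppose not. Choose $\ell_1\in(V^{\otimes k})^*$ and $0<s<s'<t'<t<T$ such that $Y^1=\ell_1(S^k)$ has no zero on $[s,t]$. By injectivity of $S$, the Hahn--Banach theorem and compactness, we can add finitely many homogeneous functionals $\ell_2,\dots,\ell_q$ so that
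\[
Y([s,s'])\cap Y([t',t])=\emptyset,\qquad Y([s',t'])\cap Y([0,s]\cup[t,T])=\emptyset.
\]
Take a smooth $G$ equal to $0$ near $Y([s,s'])$ and to $1$ near $Y([t',t])$. Take a smooth $F$, compactly supported in $\{y^1\neq0\}$, equal to $1$ near $Y([s',t'])$ and to $0$ near $Y([0,s]\cup[t,T])$. Then $\omega=F\,dG$ satisfies $\int_0^T\omega(dY)=1$. Moreover $\omega=\chi_0(y^1)\omega$ for some $\chi_0\in C_c^\infty(\R\setminus\{0\})$.

Fix a monomial $P$ on $\R^q$ and an index $i$. By (R3),
\[
D(\chi)\triangleq\int_0^T\chi(Y^1)P(Y)\,dY^i
\]
is a distribution on $\R$, supported in some interval $[-R,R]$. By (R2), $D(x^m)$ is a linear function of $g_{mk+c}$, where $c$ does not depend on $m$. It therefore vanishes unless $d\mid mk+c$. Thus $\lambda^mD(x^m)=\kappa D(x^m)$ for all $m$, where $\kappa=e^{-2\pi\ii c/d}$.

The Cauchy transform $C(z)=D((z-x)^{-1})$ is holomorphic off $[-R,R]$, and equals $\sum_mD(x^m)z^{-m-1}$ for large $z$. Hence
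\[
C(z/\lambda)=\lambda\kappa\,C(z)
\]
for large $z$, and so on the connected complement of $[-R,R]\cup\lambda[-R,R]$. The left side is holomorphic near $\R\setminus\{0\}$, so $C$ has no jump there. By Stieltjes inversion, $D$ is supported at $0$. In particular $D(\chi_0)=0$.

It follows that $\int\chi_0(Y^1)\,\omega'(dY)=0$ for every polynomial one form $\omega'$. Approximating $\omega$ by such forms in $C^K$ on a ball gives $\int\omega(dY)=0$, a contradiction.

\textit{The real case.} We now know that $S$ lives in the degrees $k$ with $e^{2\pi\ii k/d}=\pm1$. On series supported in these degrees, let $\iota$ multiply the component of degree $k$ by this sign. Then $\iota$ is an involutive algebra automorphism, it is isometric in each degree, it preserves Lie series, and it fixes $g$. Lemma \ref{lem:inv} gives $\iota S=S$, which proves (ii).

For (i), by (R1) we may assume that $\mathbf X$ is tree-reduced. If $d>p$, then by (ii) all its levels $1,\dots,\lfloor p\rfloor$ vanish. So $\mathbf X$ is constant and $g=1$, which is impossible. The rest of (i), and necessity in (iii), follow from (\ref{eq:super}).
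\end{proof}

\section{Proof of the Limit Theorem}

The idea is to regard $g$ as a series over $W=V^{\otimes d}$. It need not be group-like over $W$, but the identity $\alpha(g)\otimes g=1$ survives. This identity says that certain developments of $g$ are unitary. (Unitary developments of signatures were used by Chevyrev and Lyons \cite{CL16} to define characteristic functions.) We show that unitarity and factorial decay together force a series to be the signature of a path.

\subsection{The algebraic ingredient}

Let $\mathcal T$ be the algebra of formal series $a=\sum_w\la a,w\ra w$ in non-commuting letters $e_1,\dots,e_r$ over $\C$. Let $a_n$ be the part of degree $n$ and put $|a_n|=\sum_{|w|=n}|\la a,w\ra|$, so that $|a_mb_n|=|a_m||b_n|$. Put $a^*=\overline{\alpha(a)}$.

We call $a$ \textit{unitary} if $a^*a=1$. We say that $a$ has \textit{finite type} if $|a_n|\leqslant CL^n/n!$ for some $C,L>0$. Both properties are stable under products and under $*$. A group-like series is unitary if and only if it is real, because its inverse is $\alpha(a)$.

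For a word $f$, define $\partial_f$ by $\la\partial_fa,w\ra=\la a,f\sh w\ra$, where $\sh$ is the shuffle product. A series with $a_0=1$ is group-like if and only if $\partial_fa=\la a,f\ra a$ for all $f$. The shuffle Hopf algebra identities \cite[Chapter 1]{Reu93} give
\begin{equation}\label{eq:leibniz}
\partial_f\partial_{f'}=\partial_{f\sh f'},\qquad\partial_f(ab)=\sum_{f=f'f''}\partial_{f'}a\,\partial_{f''}b,\qquad(\partial_fa)^*=\partial_{\alpha(f)}a^*.
\end{equation}
Hence
\[
\mathcal A_j\triangleq\{a\in\mathcal T:\partial_fa=0\text{ whenever }0<|f|<j\}
\]
is a $*$-subalgebra which is stable under every $\partial_f$. If $|f|=j$, then
\begin{equation}\label{eq:der}
\partial_f\text{ is a derivation on }\mathcal A_j,\quad\text{and}\quad(\partial_fa)^*=-\partial_f(a^*)\text{ for }a\in\mathcal A_j.
\end{equation}
The second assertion follows from $\sum_{f=f'f''}\alpha(f')\sh f''=0$, which gives $\partial_{\alpha(f)}=-\partial_f$ on $\mathcal A_j$.

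The next lemma spreads lower bounds from a sparse set of degrees to all degrees.

\begin{lem}\label{lem:fill}
Let $g\neq1$ be group-like with period $d$, and put $\beta_k=k!\|g_{dk}\|$. Suppose that for every $A>0$ and all large $m$ there is $k\in[m/2,m]$ with $\beta_k\geqslant A^k$. Then $\beta_k^{1/k}\to\infty$.
\end{lem}

\begin{proof}
By (\ref{eq:super}), $\beta_{k+l}\geqslant2^{-d(k+l)}\beta_k\beta_l$, and there is $n_0$ with $\beta_n>0$ for $n\geqslant n_0$. Fix $A$. For large $n$, choose $k\in[(n-n_0)/2,n-n_0]$ with $\beta_k\geqslant A^k$. Then $k\geqslant n/4$, so
\[
\beta_n\geqslant(2^{-4d}A)^k\beta_{n-k},\qquad n-k\geqslant n_0.
\]
By induction, $\beta_n\geqslant\varepsilon(2^{-4d}A)^n$ for all $n\geqslant n_0$, with some $\varepsilon>0$ depending on $A$.
\end{proof}

\subsection{The analytic ingredient}

For a tuple $Z=(Z_1,\dots,Z_r)$ of operators, $a_n(Z)$ denotes the result of substituting $Z_i$ for $e_i$ in $a_n$. If the $Z_i$ are bounded and skew-adjoint, then $a_n^*(Z)=a_n(Z)^*$.

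Skew-adjoint matrices detect every coefficient. Given $w=e_{i_1}\cdots e_{i_k}$, use the matrix units $E_{j,j'}$ with $0\leqslant j,j'\leqslant k$ to define
\begin{equation}\label{eq:test}
Z_i=\tfrac12\sum_{j:\,i_j=i}(E_{j-1,j}-E_{j,j-1}).
\end{equation}
Then $\|Z_i\|\leqslant1$, and the $(0,k)$ entry of $a_k(Z)$ is $2^{-k}\la a,w\ra$.

\subsubsection{The growth of a unitary series}

\begin{lem}\label{lem:window}
There is $c=c(r)$ with the following property. Let $a$ be unitary and $A>0$. Suppose that for infinitely many $m$ we have $|a_k|\leqslant A^k/k!$ for all $k\in[m/2,m]$. Then $|a_k|\leqslant2(cA)^k/k!$ for all $k$.
\end{lem}

\begin{proof}
Take such an $m$, and skew-adjoint matrices with $\|Z_i\|\leqslant1$. Put
\[
P(z)=\sum_{k\leqslant m}z^ka_k(Z),\qquad B=2e^5,\qquad\rho=\frac m{BA},\qquad M=\max_{[-\rho,\rho]}\|P\|.
\]
The Bernstein--Walsh inequality bounds a polynomial of degree $m$ at $z\in\C$ by its maximum on $[-1,1]$ times $(|z|+\sqrt{1+|z|^2})^m\leqslant e^{m|z|}$. So $\|P(z)\|\leqslant Me^{m|z|/\rho}$. Cauchy's estimates on the circles of radii $\rho$ and $k\rho/m$ give, for $k\leqslant m$,
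\begin{equation}\label{eq:cauchy}
\rho^k\|a_k(Z)\|\leqslant Me^m,\qquad\|a_k(Z)\|\leqslant M(eBA)^k/k!.
\end{equation}
For $k\in[m/2,m]$, the hypothesis gives the better bound
\[
\rho^k\|a_k(Z)\|\leqslant(e\rho A/k)^k\leqslant(2e/B)^k\leqslant e^{-2m}.
\]
By unitarity, for real $t$,
\[
P(t)^*P(t)=I+\sum_{k,l\leqslant m<k+l}t^{k+l}a_k(Z)^*a_l(Z).
\]
In each term of the sum, one index is at least $m/2$. Therefore $M^2\leqslant1+(m+1)^2e^{-m}M$, and so $M\leqslant2$ if $m$ is large. Now let $m\to\infty$ in the second estimate of (\ref{eq:cauchy}) and use (\ref{eq:test}). This gives the claim with $c=2reB$.
\end{proof}

\subsubsection{Recovering the shuffle product formula}

\begin{prop}\label{prop:grouplike}
A unitary series $a$ of finite type with $a_0=1$ is group-like, and hence real.
\end{prop}

\begin{proof}
Assume inductively that $\partial_fa=\la a,f\ra a$ for $|f|<j$. The truncation of $a$ at level $j-1$ is then group-like and unitary, hence real. So it agrees with the truncated signature $s$ of a piecewise linear path. The series $b=as^{-1}$ is unitary and of finite type, and $b\in\mathcal A_j$ by (\ref{eq:leibniz}). Again by (\ref{eq:leibniz}), it suffices to prove $\partial_fb=\la b,f\ra b$ for each word $f$ of length $j$.

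Put $b(z)=e^{z\partial_f}b$ and $\tilde b(z)=e^{z\partial_f}b^*$. Let $|b_n|\leqslant CL^n/n!$. Counting shuffles gives
\[
|(\partial_f^mb)_k|\leqslant\frac{(jm+k)!}{(j!)^mk!}|b_{jm+k}|\leqslant C\frac{L^{jm+k}}{k!}.
\]
So all coefficients of $b(z)$ and $\tilde b(z)$ are entire, and
\begin{equation}\label{eq:type}
|b(z)_k|,\ |\tilde b(z)_k|\leqslant Ce^{L^j|z|}L^k/k!.
\end{equation}
By (\ref{eq:der}), $b(z)\tilde b(z)=1$ and $b(z)^*=\tilde b(-\bar z)$. Thus $b(\ii t)$ is unitary for real $t$. By (\ref{eq:type}) and Lemma \ref{lem:window} with $A=2L$, each $|b(\ii t)_k|$ is bounded uniformly in $t$.

The scalar term $b(z)_0$ is entire, of exponential type and without zeros. It equals $1$ at $z=0$ and has modulus one on $\ii\R$. So it is $e^{\kappa z}$ with $\kappa=\la b,f\ra$ real. Put
\[
F(z)=e^{-\kappa z}b(z),\qquad G(z)=e^{\kappa z}\tilde b(z).
\]
Then $FG=1$ and $F_0=G_0=1$. All $F_k$ and $G_k$ have exponential type at most $\tau=L^j+|\kappa|$, which does not depend on $k$.

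We claim that every $F_k$ has exponential type zero. The argument is a Newton polygon version of Gauss's lemma. If the claim fails, a diagonal argument gives $z_n\to\infty$ such that all the limits
\[
x_k=\lim_n\frac{\log|F_k(z_n)|}{|z_n|},\qquad y_k=\lim_n\frac{\log|G_k(z_n)|}{|z_n|}
\]
exist in $[-\infty,\tau]$, and some $x_k$ is positive. Note that $x_0=y_0=0$. Choose $\varepsilon>0$ with $\max_k(x_k-\varepsilon k)>0$. Let $k_0\geqslant1$ be the largest maximizer of $x_k-\varepsilon k$, and let $l_0$ be the largest maximizer of $y_l-\varepsilon l$.

Any other pair $(k,l)$ with $k+l=k_0+l_0$ has $k>k_0$ or $l>l_0$, and therefore $x_k+y_l<x_{k_0}+y_{l_0}$. Since $|F_kG_l|=|F_k||G_l|$, the term $(k_0,l_0)$ dominates all the others in the identity
\[
\sum_{k+l=k_0+l_0}F_k(z_n)G_l(z_n)=0
\]
for large $n$. This is impossible, and the claim follows.

By the Phragm\'en--Lindel\"of principle, an entire function of exponential type zero which is bounded on a line is constant. So $F$ is constant, and $F'(0)=0$ reads $\partial_fb=\kappa b$.
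\end{proof}

\subsubsection{Recovering the path}

We let $a$ act on a free nilpotent group through difference quotients. The resulting operators have finite propagation speed, and they converge to translation by $a$.

\begin{prop}\label{prop:path}
A real group-like series $a$ of finite type is the signature of a Lipschitz path in $\R^r$.
\end{prop}

\begin{proof}
Let $|a_n|\leqslant CL^n/n!$ and put $K=2eL$, so that $|a_n|\leqslant C2^{-n}(K/n)^n$. Fix $N$, and let $\mathbb G$ be the free nilpotent group of step $N$ over $\R^r$. In exponential coordinates its law is polynomial, and Lebesgue measure is bi-invariant. Let $x_0\in\mathbb G$ be the truncation of $a$. Let $\mathcal K\subseteq\mathbb G$ be the compact set of truncated signatures of paths with $\ell^1$-length at most $K$.

It suffices to prove that $x_0\in\mathcal K$ for every $N$. Indeed, iterated integrals are continuous under uniform convergence of paths with bounded Lipschitz constants, so the Arzel\`a--Ascoli theorem then gives the path.

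Suppose that $x_0\notin\mathcal K$. Choose a ball $B$ about the identity such that $B'\triangleq Bx_0^{-1}$ satisfies $B'\mathcal K\cap B=\emptyset$. Choose a Euclidean Gaussian $\psi$ with $\|1_B\psi\|_2>\|1_{B^c}\psi\|_2$. Let $R_y\psi(x)=\psi(xy)$, and define
\[
Z_i^h=\frac{R_{\exp(he_i)}-R_{\exp(-he_i)}}{2h},\qquad U_h=\sum_na_n(Z^h).
\]
The $Z_i^h$ are skew-adjoint on $L^2(\mathbb G)$, and have norm at most $1/h$ on both $L^2$ and $L^\infty$. Since $a$ is unitary, $U_h$ is an isometry of $L^2$.

The terms of $U_h$ with $n>K/h$ have total norm at most $C\sum_{n>K/h}2^{-n}=o(1)$ as $h\to0$, on both spaces. The other terms are linear combinations of operators $R_y$ with $y\in\mathcal K$. These map $1_B\psi$ to functions vanishing on $B'$. Hence
\begin{equation}\label{eq:prop}
\|1_{B'}U_h\psi\|_2\leqslant\|1_{B^c}\psi\|_2+o(1).
\end{equation}

We next show that $U_h\psi(x)\to\psi(xx_0)$ for each $x$. For $w=e_{i_1}\cdots e_{i_n}$, the function
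\[
\Psi_w(t)=\psi\big(x\exp(t_1e_{i_1})\cdots\exp(t_ne_{i_n})\big)
\]
is entire on $\C^n$. On $\{\sum_j|t_j|\leqslant2K\}$ it is bounded by a constant $M$ independent of $n$ and $w$, because the products of exponentials stay in a bounded subset of the truncated tensor algebra. The number $Z_{i_1}^h\cdots Z_{i_n}^h\psi(x)$ is the average of $\partial_{t_1}\cdots\partial_{t_n}\Psi_w$ over $[-h,h]^n$. For $n\leqslant K/h$, Cauchy's estimate with radii $K/n$ bounds it by $M(n/K)^n$. Thus $|a_n(Z^h)\psi(x)|\leqslant CM2^{-n}$ for these $n$. By dominated convergence,
\[
U_h\psi(x)\to\sum_na_n(Z^0)\psi(x),
\]
where $Z_i^0$ is the left invariant vector field generated by $e_i$.

Let $\delta_z$ denote dilation. The number $a_n(Z^0)\psi(x)$ is the $n$-th Taylor coefficient of the entire function $z\mapsto\psi(x\,\delta_zx_0)$. This is Taylor's formula if $a$ is a product of exponentials of vectors, and Chow's theorem at level $\max(n,N)$ reduces to that case. So the limit is $\psi(xx_0)$.

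Fatou's lemma and (\ref{eq:prop}) now give
\[
\|1_B\psi\|_2=\|1_{B'}R_{x_0}\psi\|_2\leqslant\|1_{B^c}\psi\|_2,
\]
which contradicts the choice of $\psi$.
\end{proof}

\subsubsection{Properties of the tree-reduced path}

Let $\gamma$ be a Lipschitz path on $[0,1]$ in a Banach space, with $\gamma_0=0$. For a word $w=f_1\cdots f_n$ in bounded functionals, let $\la S_{s,t},w\ra$ be the iterated integral of $f_1(\gamma),\dots,f_n(\gamma)$ over $[s,t]$. For a non-empty word $w=fw'$, define the measure $d\mu_w(t)=\la S_{t,1},w'\ra\,df(\gamma_t)$. Then
\begin{equation}\label{eq:mu}
\la S_{0,1},uw\ra=\int_0^1\la S_{0,t},u\ra\,d\mu_w(t).
\end{equation}

\begin{lem}\label{lem:loc}
Let $\mathcal F$ be a set of functionals such that the functions $t\mapsto\la S_{0,t},w\ra$, for words $w$ in $\mathcal F$, separate the points of $[0,1]$. If $\varphi$ is continuous and $\int\varphi\,d\mu_w=0$ for all non-empty words $w$ in $\mathcal F$, then $\varphi=0$.
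\end{lem}

\begin{proof}
By Chen's identity, the functions $t\mapsto\la S_{t,1},w'\ra$ also separate points. They span a unital algebra, which is dense in $C[0,1]$ by the Stone--Weierstrass theorem. So $\varphi\,df(\gamma)=0$ for all $f\in\mathcal F$. On an interval where $\varphi\neq0$, every $f(\gamma)$ would be constant, contradicting separation.
\end{proof}

The next lemma is the case of Theorem \ref{thm:known}(ii) that we need. A proof is included in the appendix.

\begin{lem}[Medwed \cite{Med26}]\label{lem:length}
Let $\gamma$ be a tree-reduced Lipschitz path in a finite dimensional normed space. Suppose that $|\la S_{0,1},f_1\cdots f_n\ra|\leqslant L^n/n!$ for all $n$ and all functionals $f_i$ of norm at most one. Then $\gamma$ has length at most $L$.
\end{lem}

\begin{lem}\label{lem:lie}
Let $\gamma$ be a tree-reduced Lipschitz path in $(\R^r)^{\otimes d}$ with $\gamma_0=0$ and $\alpha(\gamma)=-\gamma$. If its signature $g$ is group-like as an element of $\mathcal T$, then each $\gamma_t$ is a Lie polynomial.
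\end{lem}

\begin{proof}
By Ree's theorem \cite[Theorem 3.1]{Reu93}, we must show that $\gamma_t\in\mathcal A_d$. Assume inductively that $\gamma$ takes values in $\mathcal A_j$, where $1\leqslant j<d$. Let $f$ be a word of length $j$ and write $\partial=\partial_f$. We have $\partial g=\la g,f\ra g=0$, and we must prove that $\partial\gamma=0$.

The path $\gamma^z=e^{z\partial}\gamma$ is polynomial in $z$. By (\ref{eq:der}),
\[
S_{s,t}^z\triangleq e^{z\partial}S_{s,t}=\sum_{k\geqslant0}\int_{s<t_1<\cdots<t_k<t}d\gamma^z_{t_1}\cdots d\gamma^z_{t_k}.
\]
This and the similar series below converge absolutely in every exponentially weighted $\ell^1$-norm, locally uniformly in the parameters. We need two bounds. Fix a tuple $Z$ of skew-adjoint matrices, and put $\zeta=e^{\pi\ii j/d}\notin\R$.

(a) If $z\in\ii\R$, then $(\gamma^z)^*=-\gamma^z$ by (\ref{eq:der}). So the matrix $S_{s,t}^z(Z)$ is unitary.

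(b) If $y\in\zeta\,\ii\R$, then each fixed coefficient of $S_{s,t}^y$ is bounded by a polynomial in $|y|$, uniformly in $s,t$. Indeed, the scalar term of $\gamma^y$ vanishes unless $j\mid d$, and then it is homogeneous of degree $d/j$ in $y$. It is purely imaginary for $y\in\ii\R$ by (a), and hence also for $y\in\zeta\,\ii\R$, since $\zeta^{d/j}=-1$. So the scalar term contributes a factor of modulus one. The terms of positive degree contribute finitely many iterated integrals to a given coefficient.

Fix a word $w=e_iw'$ of length divisible by $d$, viewed also as a word in the coordinate functionals of $(\R^r)^{\otimes d}$. Consider the entire function
\[
H(z)=\int_0^1S_{0,t}^z(Z)\,d\mu_w(t).
\]
Adjoin a new letter $\mathsf m$. Let $D$ be the derivation which sends $e_i$ to $\mathsf m$ and kills the other letters. Then
\[
Dg=\sum_{u,v}\la g,ue_iv\ra\,u\mathsf mv=\int_0^1S_{0,t}\,(D\,d\gamma_t)\,S_{t,1}.
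\]
Extend $\partial$ to the enlarged alphabet. It deletes the subword $f$ in all possible ways, so it commutes with $D$, and $\partial Dg=0$. Define also $\partial'(u\mathsf mv)=(\partial u)\mathsf mv$. If $a,c\in\mathcal A_j$ and $b$ is linear in $\mathsf m$, then (\ref{eq:leibniz}) gives
\[
\partial(abc)=(\partial a)bc+a(\partial b)c+ab(\partial c),\qquad\partial'(abc)=(\partial a)bc+a(\partial'b)c.
\]
Consequently, for all $y,z\in\C$,
\[
e^{z\partial'}Dg=e^{z\partial'}e^{y\partial}Dg=\int_0^1S_{0,t}^{z+y}\,\big(e^{z\partial'}e^{y\partial}D\,d\gamma_t\big)\,S_{t,1}^y.
\]
The middle factor is polynomial in $y$ and $z$. On both sides, keep the words ending in $\mathsf mw'$, delete this ending, and substitute $Z$. By (\ref{eq:mu}), the left side becomes $H(z)$.

Since $\zeta\notin\R$, for each $z$ we can choose $y\in\zeta\,\ii\R$ with $z+y\in\ii\R$ and $|y|=O(|z|)$. Then (a) and (b) bound the right side by a polynomial in $|z|$. So $H$ is a polynomial. By (a) it is bounded on $\ii\R$, so it is constant. Thus
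\[
H'(0)=\int_0^1(\partial S_{0,t})(Z)\,d\mu_w(t)=0.
\]
Replace $Z$ by $\varepsilon Z$, take the coefficient of $\varepsilon^{d-j}$, and use (\ref{eq:test}). This gives $\int\partial\gamma_t\,d\mu_w(t)=0$. As $w$ was arbitrary, Lemma \ref{lem:loc} gives $\partial\gamma=0$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $W=V^{\otimes d}$ and $\beta_k=k!\|g_{dk}\|$. For $f_i\in W^*$, write $\la g,f_1\cdots f_k\ra=(f_1\otimes\cdots\otimes f_k)(g_{dk})$. If $g$ is the signature of a path $\gamma$ in $W$, then
\begin{equation}\label{eq:upper}
\beta_k\leqslant\mathrm{length}(\gamma)^k.
\end{equation}
So the theorem holds whenever $\beta_k^{1/k}\to\infty$. We assume from now on that this is not the case.

\textit{Step 1: finite dimensional projections.} Let $F\subseteq W^*$ be a finite dimensional subspace, stable under $f\mapsto f\circ\alpha$. Choose a basis $f_1,\dots,f_r$ with $f_i\circ\alpha=-\epsilon_i^2f_i$, where $\epsilon_i\in\{1,\ii\}$. Define $g^F,a^F\in\mathcal T$ by
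\[
\la g^F,e_{i_1}\cdots e_{i_k}\ra=\la g,f_{i_1}\cdots f_{i_k}\ra,\qquad\la a^F,e_{i_1}\cdots e_{i_k}\ra=\epsilon_{i_1}\cdots\epsilon_{i_k}\la g,f_{i_1}\cdots f_{i_k}\ra.
\]
The map $g\mapsto a^F$ is multiplicative on series supported in degrees divisible by $d$. Since $\epsilon_i^3=\bar\epsilon_i$, it sends $\alpha(g)=g^{-1}$ to $(a^F)^*$. So $a^F$ is unitary. Also $|a_k^F|\leqslant C_F^k\|g_{dk}\|$ for a constant $C_F$.

If $a^F$ were not of finite type, Lemma \ref{lem:window} would verify the hypothesis of Lemma \ref{lem:fill}, and then $\beta_k^{1/k}\to\infty$. So $a^F$ has finite type. By Proposition \ref{prop:grouplike}, it is group-like and real. Hence the real series $g^F$ is also group-like and of finite type. By Proposition \ref{prop:path}, it is the signature of a Lipschitz path in $F^*\cong\R^r$.

\textit{Step 2: the constant.} Put
\[
\beta_k'=k!\sup\{|\la g,f_1\cdots f_k\ra|:f_i\in W^*,\ \|f_i\|\leqslant1\}\leqslant\beta_k.
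\]
As every $g^F$ is group-like, $\beta_k'\beta_l'\leqslant\beta_{k+l}'$. By (H) and (\ref{eq:super}), $\beta_k'>0$ for all large $k$. Fekete's lemma gives
\[
(\beta_k')^{1/k}\to L\triangleq\sup_k(\beta_k')^{1/k}>0,
\]
and $L<\infty$ by our assumption. Thus $\liminf\beta_k^{1/k}\geqslant L$. In view of (\ref{eq:upper}), it remains to find a path in $\mathcal L_d$ with signature $g$ and length at most $L$.

\textit{Step 3: a path in $W$.} By (R1) and Lemma \ref{lem:length}, $g^F$ is the signature of an $L$-Lipschitz path $\gamma^F:[0,1]\to F^*$ starting at $0$. The spaces $F$ form a directed set with union $W^*$. By the Arzel\`a--Ascoli and Tychonoff theorems, along a subnet $f(\gamma^F)$ converges uniformly for every $f\in W^*$. The limit defines an $L$-Lipschitz path $\gamma:[0,1]\to W^{**}$ with $\gamma_0=0$ and
\[
\la S_{0,1},w\ra=\la g,w\ra\qquad\text{for all words }w\text{ in }W^*.
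\]
By the same compactness, we may take $\gamma$ to have the smallest Lipschitz constant among all paths with this property. This constant is positive. The functions $t\mapsto\la S_{0,t},w\ra$ then separate points. Indeed, if they all agreed at $s<t$, deleting $[s,t]$ and rescaling time would lower the Lipschitz constant.

Let $(f_\nu)$ be a bounded net in $W^*$ tending weak-$*$ to $0$. The functions $f_\nu(\gamma)$ are equi-Lipschitz. By (\ref{eq:mu}), each of their uniform cluster points $\varphi$ satisfies
\[
\int\varphi\,d\mu_w=\lim_\nu\la g,f_\nu w\ra=0.
\]
The last equality holds because $g_{dk}$ is a norm limit of algebraic tensors. By Lemma \ref{lem:loc}, $\varphi=0$. Hence each $\gamma_t$ is weak-$*$ continuous on bounded subsets of $W^*$, and $\gamma_t\in W$ by the Krein--\v Smulian theorem. By (H), the signature of $\gamma$ is $g$.

\textit{Step 4: the path lies in $\mathcal L_d$.} Both $a^F$ and $g^F$ are real. So $\la g,f_{i_1}\cdots f_{i_k}\ra=0$ whenever an odd number of the letters satisfy $f_i\circ\alpha=f_i$. This says that $\gamma$ and $-\alpha(\gamma)$ have the same signature in the injective tensor powers of $W$. Lemma \ref{lem:inv}, applied there, gives $\alpha(\gamma)=-\gamma$.

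Let $\Theta=(\theta_1,\dots,\theta_r):V\to\R^r$ be bounded and linear. The image of $g$ under $\Theta$ is group-like. It is the signature of $\Theta^{\otimes d}\gamma$, a path in the subspace $\{\alpha=-1\}$ of $(\R^r)^{\otimes d}$. Unless this image is $1$, we apply Lemma \ref{lem:lie} to the tree-reduced representative in that subspace. In either case we obtain
\[
\la g,(u\sh v)w\ra=0
\]
for all non-empty words $u,v,w$ in the $\theta_i$ with $|u|+|v|=d$ and $d\mid|w|$. Since $\Theta$ is arbitrary, this holds for all such words in $V^*$.

By (H), Lemma \ref{lem:loc} applies with $\mathcal F$ the set of product functionals on $W$. Together with (\ref{eq:mu}), it gives $\la\gamma_t,u\sh v\ra=0$. So every $\Theta^{\otimes d}\gamma_t$ is a Lie polynomial. Let $\Pi:W\to\mathcal L_d$ be $1/d$ times the iterated bracketing map. This is a combination of permutation operators, and it fixes Lie polynomials by the Dynkin--Specht--Wever lemma. Thus $\Pi\gamma_t$ and $\gamma_t$ have the same image under every $\Theta^{\otimes d}$. By (H), $\gamma_t=\Pi\gamma_t\in\mathcal L_d$.
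\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Necessity is classical. Conversely, the two conditions make every finite dimensional image of $g$ unitary and of finite type. These images are group-like by Proposition \ref{prop:grouplike}, so $g$ is group-like by (H). If $g=1$, take the constant path. Otherwise the period is $1$, since a period $d\geqslant2$ would give $\Lambda(g)=0$, contradicting Theorem \ref{thm:limit}. Hence $\Lambda(g)\leqslant L$, and Theorem \ref{thm:limit} provides the path.
\end{proof}

\section*{Appendix}

We prove Lemma \ref{lem:length}. The argument, which uses moments of a localized polygonal length, is due to Medwed \cite{Med26}.

\begin{proof}[Proof of Lemma \ref{lem:length}]
Fix $0=\tau_0<\tau_1<\cdots<\tau_{k+1}=1$ with $k\geqslant1$, and unit functionals $f_0,\dots,f_k$. On the simplex $0=t_0<t_1<\cdots<t_k<t_{k+1}=1$, put
\[
\Phi(t)=\sum_{j=0}^kf_j(\gamma_{t_{j+1}}-\gamma_{t_j}),\qquad d\nu=\prod_{j=1}^k\varphi_j(t_j)\,dh_j(\gamma_{t_j}),
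\]
where the $h_j$ are unit functionals and the $\varphi_j$ are continuous.

Suppose first that $\varphi_j(t)=\la S_{0,t},u_j\ra$ for words $u_j$ in unit functionals. Put $c=k+\sum_j|u_j|$. The multinomial theorem gives
\[
\frac{\Phi^m}{m!}=\sum_{m_0+\cdots+m_k=m}\ \prod_{j=0}^k\la S_{t_j,t_{j+1}},f_j^{m_j}\ra.
\]
Order all the integration variables in all possible ways. Then $\int\Phi^m\,d\nu/m!$ becomes a sum of at most $(m+c)^c$ terms $\la S_{0,1},w\ra$, where $w$ is a word of length $m+c$ in unit functionals. Hence
\[
\limsup_m\Big|\int\Phi^m\,d\nu\Big|^{1/m}\leqslant L.
\]
The Cauchy transform of the image measure $\Phi_*\nu$ therefore extends holomorphically to $\{|z|>L\}$, and $\Phi_*\nu$ is supported in $[-L,L]$. Since $\gamma$ is tree-reduced, the Stone--Weierstrass theorem extends this conclusion to all continuous $\varphi_j$.

The path $\gamma$ is not constant on any interval. So we may choose $h_j$, and $\varphi_j$ supported arbitrarily close to $\tau_j$, with $\int\varphi_j\,dh_j(\gamma)\neq0$. Then $\Phi_*\nu$ has nonzero total mass and is supported arbitrarily close to $\Phi(\tau)$. Thus $|\Phi(\tau)|\leqslant L$. Taking the supremum over the $f_j$ and over partitions completes the proof.
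\end{proof}

\end{document}
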